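\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\cH}{\mathit{co}\mathcal H^1}
\newcommand{\cp}{\operatorname{cap}_1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[$AM$--modulus and Hausdorff measure for arbitrary sets]
{$AM$--modulus and Hausdorff measure of codimension one for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete metric space with a doubling measure and a $1$--Poincar\'e inequality, and let $\Gamma(E)$ consist of the paths meeting $E\subset X$. Honzlov\'a Exnerov\'a, Mal\'y and Martio proved that the approximation modulus of $\Gamma(E)$ and the Hausdorff measure of codimension one satisfy
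$$\cH(E)\approx AM(\Gamma(E))$$
if $E$ is a Suslin set or has $\sigma$--finite $\cH$--measure. We prove this for every set $E$. We deduce it from an identity: for every subset $E$ of a bounded open set $G$, the $AM$--modulus of the paths from $E$ to $X\setminus G$ equals the $1$--capacity of $E$ in $G$. We also obtain an exact formula for $AM(\Gamma(E))$ and show that this outer measure is Borel regular.
\end{abstract}

\maketitle

\section{Introduction}

The approximation modulus, or $AM$--modulus, of Martio \cite{M} measures a path family by means of a sequence of functions instead of a single function. Such a sequence can concentrate on a hypersurface, and for this reason the $AM$--modulus is suited to functions of bounded variation. It is now known to produce the usual $BV$ space in great generality, see \cite{DEKS} and \cite{APS}.

For a set $E$ in a metric measure space $X$ denote by $\Gamma(E)$ the family of paths meeting $E$, and by $\cH(E)$ the Hausdorff measure of codimension one. Suppose that $X$ is complete, doubling and supports the $1$--Poincar\'e inequality. The main result of Honzlov\'a Exnerov\'a, Mal\'y and Martio \cite[Theorems 4.4 and 4.5]{HMM} is the estimate
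\begin{equation}\label{Emain}
C_1\,\cH(E)\le AM(\Gamma(E))\le C_2\,\cH(E)
\end{equation}
for Suslin sets and for sets of $\sigma$--finite $\cH$--measure. Subsets of rectifiable sets in $\rn$ had been treated in \cite{HMM2}. The upper bound needs no hypothesis on $E$. The lower bound is proved for compact sets and extended by Choquet's capacitability theorem. However, the hull which an admissible sequence provides for a general set is co--Suslin \cite[Theorem 2]{HMM2}, and Choquet's theorem does not apply to it.

We show that \eqref{Emain} holds for \emph{every} $E\subset X$ (Theorem \ref{Tmain}). Behind this is an identity without any loss of constants. Let $G$ be a bounded open set and let $\Gamma(E,G)$ be the family of paths from $E$ to $X\setminus G$. Then
\begin{equation}\label{Eid}
AM(\Gamma(E,G))=\cp(E,G)\qquad\text{for every }E\subset G,
\end{equation}
where $\cp$ is the Choquet capacity generated by Lipschitz functions (Theorem \ref{Tcap}). It follows that
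$$AM(\Gamma(E))=\sup_{G\supset E}\cp(E,G)$$
for every bounded $\mu$--null set $E$, and that $E\mapsto AM(\Gamma(E))$ is Borel regular (Theorem \ref{Treg}). To our knowledge these results are new already in $\rn$, $n\ge2$.

For compact sets \eqref{Eid} is \cite[Lemma 3.3]{HMM}, and capacitability extends it to Suslin sets. For arbitrary sets Martio \cite{M2} has identified the variational capacity with a capacity of $AM$ type whose definition uses Lipschitz functions and their upper gradients. The left side of \eqref{Eid} is the modulus itself, whose admissible sequences are not tied to any functions. Note also that the $AM$--modulus need not be continuous along increasing path families \cite{HKMM}. By \eqref{Eid} it is continuous along the families $\Gamma(E,G)$.

The new tool is a Lebesgue point theorem for a sequence $(\rho_i)$ which is only bounded in $L^1$ (Theorem \ref{TLeb}). Each point $x$ outside a Borel set of $\sigma$--finite $\cH$--measure has a subsequence of its own with the following property: all Lipschitz functions with an upper gradient in the convex hull of the subsequence are, at $x$, uniformly close to their averages. This confines the non--Borel part of the co--Suslin hull to a set of $\sigma$--finite measure, where measurability can take the place of capacitability. Section 3 contains the weak type estimates needed for this theorem, which is proved in Section 4. Sections 5 and 6 are devoted to \eqref{Eid} and \eqref{Emain}.

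\section{Preliminaries}

Let $(X,d)$ be a metric space with at least two points and $\mu$ a Borel regular measure which is positive and finite on balls. Balls are open, $\tau B(x,r)=B(x,\tau r)$, and $f_B$ is the mean value of $f$ over $B$. A \emph{path} is a non--constant rectifiable curve defined on a compact interval. A sequence $(\rho_i)$ of non--negative Borel functions is \emph{admissible} for a path family $\Gamma$ if $\liminf_i\int_\gamma\rho_i\,ds\ge1$ for all $\gamma\in\Gamma$, and
$$AM(\Gamma)=\inf\Big\{\liminf_{i\to\infty}\int_X\rho_i\,d\mu\colon(\rho_i)\text{ admissible for }\Gamma\Big\}.$$
Allowing only constant sequences gives the modulus $M_1(\Gamma)\ge AM(\Gamma)$. For $\delta>0$ put
$$\cH_\delta(E)=\inf\Big\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}\colon E\subset\bigcup_jB(x_j,r_j),\ r_j\le\delta\Big\}.$$
Then $\cH=\sup_\delta\cH_\delta$ is a Borel regular metric outer measure.

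A Borel function $g\ge0$ is an \emph{upper gradient} of $v$ if $|v(x)-v(y)|\le\int_\gamma g\,ds$ for each path $\gamma$ with endpoints $x$ and $y$. If $v$ is locally Lipschitz, then
$$|\nabla v|(x)=\liminf_{r\to0}\sup_{y\in B(x,r)}\frac{|v(y)-v(x)|}{r}$$
is an upper gradient of $v$, see \cite[Section 1.3]{BB}. The variation $V(u,U)$ of $u\in L^1_{\rm loc}$ in an open set $U$ is the infimum of $\liminf_i\int_U|\nabla u_i|\,d\mu$ over locally Lipschitz $u_i\to u$ in $L^1_{\rm loc}(U)$. We write $u\in BV(X)$ if $V(u,X)<\infty$, and $P(A,U)=V(\chi_A,U)$.

Our assumptions (A) are those of \cite{HMM}, and they are in force in the whole paper:
\begin{itemize}
\item $X$ is complete,
\item $\mu(2B)\le C_\mu\,\mu(B)$ for all balls $B$,
\item $\int_B|u-u_B|\,d\mu\le C_P\,r\,V(u,\lambda_PB)$ for all balls $B=B(x,r)$ and $u\in BV(X)$.
\end{itemize}
The letter $C$ denotes constants depending only on $C_\mu$, $C_P$ and $\lambda_P$. Under (A) closed bounded sets are compact. If $\{z_a\}$ is an $r$--separated set, the balls $B(z_a,\tau r)$ have overlap bounded in terms of $\tau$ and $C_\mu$. By \cite[Theorem 2]{Ke}, $X$ supports the usual $1$--Poincar\'e inequality for upper gradients. Hence the following standard facts are available, with some $\lambda\ge\lambda_P$ and $\beta>0$ depending only on $C_\mu$, $C_P$ and $\lambda_P$.

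\begin{enumerate}[(F1)]
\item Any two points $x\ne y$ are joined by a path of length at most $C\,d(x,y)$, see \cite[Chapter 4]{BB}.
\item If $v$ is locally Lipschitz and $g$ is a continuous upper gradient of $v$, then $|\nabla v|\le g$ a.e.\ \cite[Theorem 6.1]{Ch}. Thus for $B=B(x,r)$
$$\int_B|v-v_B|\,d\mu\le Cr\int_{\lambda B}|\nabla v|\,d\mu\le Cr\int_{\lambda B}g\,d\mu.$$
\item If $P(A,X)<\infty$, then $P(A,\cdot)$ extends to a Borel measure. The co--area formula $V(u,X)=\int_{\mathbb R}P(\{u>t\},X)\,dt$ holds. A uniformly bounded sequence with bounded variations has a subsequence converging in $L^1_{\rm loc}$ to a $BV$ function. See \cite{Mi}.
\item If $B=B(x,r)$ and $\mu(A\cap B)\le\theta\mu(B)$ with $\theta\le1/2$, then
$$\mu(A\cap B)\le C\theta^\beta\,r\,P(A,\lambda B).$$
This relative isoperimetric inequality follows, with $\beta=1-1/q$, by applying the $(q,1)$--Poincar\'e inequality, $q>1$, of \cite[Theorem 4.21]{BB} to Lipschitz approximations of $\chi_A$.
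\end{enumerate}

Let $G$ be a bounded open set. For $E\subset G$ the family $\Gamma(E,G)$ consists of the paths which begin in $E$ and end in $X\setminus G$. For compact $K\subset G$ let $\Lip_0(K,G)$ be the class of Lipschitz functions $f$ with compact support in $G$ and $f\ge1$ on $K$, and set
$$\cp(K,G)=\inf\Big\{\int_X|\nabla f|\,d\mu\colon f\in\Lip_0(K,G)\Big\}.$$
We may require $0\le f\le1$ here. For open $U\subset G$, $\cp(U,G)$ is the supremum of the capacities of the compact subsets of $U$. For any $E\subset G$, $\cp(E,G)$ is the infimum of $\cp(U,G)$ over open $U$ with $E\subset U\subset G$. These definitions are consistent. We use the following known results; the numbering in \cite{HMM} is that of the arXiv version.

\begin{enumerate}[(F1)]
\setcounter{enumi}{4}
\item $\cp(\cdot,G)$ is a Choquet capacity. In particular $\cp(\bigcup_jE_j,G)=\lim_j\cp(E_j,G)$ for arbitrary $E_1\subset E_2\subset\dots\subset G$ \cite[Proposition 3.2]{HMM}.
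\item $AM(\Gamma)$ is unchanged if only sequences of continuous functions are admitted \cite{HKMM}.
\item $E\mapsto AM(\Gamma(E))$ is a metric outer measure \cite[Theorem 1]{HMM2}. For every $E\subset X$ we have $AM(\Gamma(E))\le C_\mu\,\cH(E)$, and $AM(\Gamma(E))<\infty$ implies $\mu(E)=0$ \cite[Theorem 2.1 and Lemma 4.1]{HMM}.
\end{enumerate}

\section{Hausdorff content and maximal functions in $X$}

We begin with a form of the increasing sets lemma. The proof is the classical one for net measures, see \cite{Ro}. Recall that $\liminf_iA_i=\bigcup_n\bigcap_{i\ge n}A_i$.

\begin{lemma}\label{Linc}
For all sets $A_i\subset X$ and all $\delta>0$
$$\cH_{C\delta}\big(\liminf_iA_i\big)\le C\sup_i\cH_\delta(A_i).$$
\end{lemma}

\begin{proof}
Replacing $A_n$ by $\bigcap_{i\ge n}A_i$ we may assume that the sequence increases. By \cite[Theorem 2.2]{HK} there are countable Borel partitions $\mathcal Q_l$, $l\in\mathbb Z$, of $X$ such that $\mathcal Q_{l+1}$ refines $\mathcal Q_l$ and each cube $Q\in\mathcal Q_l$ satisfies $B(z_Q,\vartheta^l/C)\subset Q\subset B(z_Q,C\vartheta^l)$. Here $\vartheta\in(0,1)$ is an absolute constant. We distinguish cubes of different generations, give $Q\in\mathcal Q_l$ the weight $\mu(Q)\vartheta^{-l}$, and write $w(\mathcal F)$ for the total weight of a family $\mathcal F$.

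Let $\vartheta^{k+1}<\delta\le\vartheta^k$ and let $\Lambda(A)$ be the infimum of $w(\mathcal F)$ over coverings of $A$ by cubes of generations $l\ge k$. If $\vartheta^{l+1}<r\le\vartheta^l$, the cubes of $\mathcal Q_l$ which meet $B(x,r)$ lie in $B(x,Cr)$. This and doubling give
$$\Lambda\le C\,\cH_\delta,\qquad \cH_{C\delta}\le C\Lambda.$$
So it is enough to prove $\Lambda(\bigcup_nA_n)\le a:=\sup_n\Lambda(A_n)$, and we may assume $a<\infty$.

Choose coverings $\mathcal F_n$ of $A_n$ with $w(\mathcal F_n)\le\Lambda(A_n)+2^{-n}\eps$. The cubes of $\bigcup_n\mathcal F_n$ which have no proper ancestor in this union are disjoint and cover $\bigcup_nA_n$. Split them into disjoint families $\mathcal P_n\subset\mathcal F_n$. Fix $N$, and for $n\le N$ let $\mathcal R_n$ consist of the cubes of $\mathcal F_N$ which meet a cube of $\mathcal P_n$. Each of them is contained in that cube, so the families $\mathcal R_n$ are disjoint. Since $A_n\subset A_N$, the family $(\mathcal F_n\setminus\mathcal P_n)\cup\mathcal R_n$ covers $A_n$, and therefore $w(\mathcal P_n)\le w(\mathcal R_n)+2^{-n}\eps$. Thus
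$$\sum_{n\le N}w(\mathcal P_n)\le w(\mathcal F_N)+\eps\le a+2\eps.$$
Let $N\to\infty$ and $\eps\to0$.
\end{proof}

The next lemma is a scaled form of the weak type estimate of Kinnunen, Korte, Shanmugalingam and Tuominen \cite{KKST}. It rests on Gustin's boxing argument \cite{Gu}; compare also \cite[Lemma 4.2]{HMM}. For $f\ge0$ put $\M_Rf(x)=\sup_{0<r\le R}f_{B(x,r)}$.

\begin{lemma}\label{Lbox}
If $f\ge0$ is Lipschitz with compact support and $R,t>0$, then
$$\cH_{CR}(\{\M_Rf>t\})\le\frac Ct\int_X\Big(|\nabla f|+\frac fR\Big)\,d\mu.$$
\end{lemma}

\begin{proof}
We may take $t=1$. Denote the integral on the right by $e$. By the co--area formula there is $s\in(0,1/2)$ such that $F=\{f>s\}$ satisfies $P(F,X)+\mu(F)/R\le2e$. The measure
$$\eta=|\nabla f|\,\mu+P(F,\cdot)+R^{-1}\chi_F\,\mu$$
has mass at most $3e$. We claim that for each $x$ with $\M_Rf(x)>1$ there is $r_x\le2R$ such that
\begin{equation}\label{Estop}
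\mu(B(x,r_x))\le C\,r_x\,\eta(B(x,\lambda r_x)).
\end{equation}

Choose $r\le R$ with $f_{B(x,r)}>1$, and call a ball $B$ \emph{full} if $\mu(F\cap B)>\mu(B)/2$. If $B(x,r)$ is not full, then $|f-f_{B(x,r)}|>1/2$ on at least half of this ball, and (F2) gives \eqref{Estop} with $r_x=r$. Otherwise let $N$ be the least integer with $2^Nr>R$. If $B(x,2^Nr)$ is full, take $r_x=2^Nr$; then \eqref{Estop} follows from the last term of $\eta$. In the remaining case there is $r_x=2^kr$, $1\le k\le N$, such that $B(x,r_x/2)$ is full and $B(x,r_x)$ is not. The mean value of $\chi_F$ over $B(x,r_x)$ then lies in $[1/(2C_\mu),1/2]$, and \eqref{Estop} follows from the Poincar\'e inequality for $\chi_F$.

Select disjoint balls $B(x_j,\lambda r_{x_j})$ whose fivefold enlargements cover $\{\M_Rf>1\}$. By doubling and \eqref{Estop} the content of this set is at most $C\eta(X)$.
\end{proof}

We need averages which depend continuously on the centre. For $s>0$ set
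$$k_s(y,z)=\Big(1-\frac{d(y,z)}s\Big)_+,\qquad m_s(y)=\int_Xk_s(y,z)\,d\mu(z),$$
and for a Radon measure $\eta$ define the continuous function
$$T_s\eta(y)=\frac1{m_s(y)}\int_Xk_s(y,z)\,d\eta(z).$$
For a function $f$ we write $T_sf=T_s(f\mu)$. Since $\mu(B(y,s))/(2C_\mu)\le m_s(y)\le\mu(B(y,s))$,
\begin{equation}\label{ET}
\frac1{2C_\mu}f_{B(y,s/2)}\le T_sf(y)\le2C_\mu\,f_{B(y,s)}\qquad\text{for }f\ge0.
\end{equation}
The operator $T_s$ has the familiar properties of a discrete convolution.

\begin{lemma}\label{LT}
\begin{enumerate}[\rm(a)]
\item $\int_XT_s\eta\,d\mu\le C\eta(X)$ for every non--negative Radon measure $\eta$.
\item There is $C_0=C_0(C_\mu,C_P,\lambda_P)$ with the following property. If $v$ is Lipschitz and has a continuous upper gradient $\sigma$, then $T_sv$ is locally Lipschitz, $C_0T_{4\lambda s}\sigma$ is an upper gradient of $T_sv$, and
$$\int_X|T_sv-v|\,d\mu\le C_0\,s\int_X\sigma\,d\mu.$$
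\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in B(z,s)$ we have $\mu(B(z,s))\le C_\mu\mu(B(y,s))$, and hence
\begin{equation}\label{EFub}
\int_{B(z,s)}\frac{d\mu(y)}{\mu(B(y,s))}\le C_\mu.
\end{equation}
Now (a) follows from Fubini's theorem.

For (b) let $d(y,y')<s$ and $B=B(y,2s)$. The function
$$z\mapsto\frac{k_s(y',z)}{m_s(y')}-\frac{k_s(y,z)}{m_s(y)}$$
has integral zero, vanishes outside $B$, and its absolute value is at most $Cd(y,y')/(s\mu(B))$. Integrating $v-v_B$ against it and using (F2) and \eqref{ET} we get
$$|T_sv(y')-T_sv(y)|\le C\,d(y,y')\,\sigma_{\lambda B}\le C\,d(y,y')\,T_{4\lambda s}\sigma(y).$$
So $T_sv$ is locally Lipschitz and $|\nabla T_sv|\le CT_{4\lambda s}\sigma$ everywhere.

Finally let $\{z_a\}$ be a maximal $s$--separated set and $B_a=B(z_a,s)$. On $B_a$ we have $|T_sv-v|\le|v-v_{2B_a}|+C\,|v-v_{2B_a}|_{2B_a}$. By (F2) the integral of $|T_sv-v|$ over $B_a$ is at most $Cs\int_{2\lambda B_a}\sigma\,d\mu$. It remains to sum over $a$.
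\end{proof}

For a bounded continuous function $h\ge0$ define
$$\Omega_Rh(x)=\sup|v(x)-T_rv(x)|,$$
where the supremum is over all $r\in(0,R]$ and all locally Lipschitz $v$ with upper gradient $h$. We also put $d_h(x,y)=\inf_\gamma\int_\gamma h\,ds$, the infimum being over rectifiable curves from $x$ to $y$. By (F1) and the triangle inequality, $d_h(\cdot,y)$ is Lipschitz with constant $C\sup h$ and has the upper gradient $h$.

\begin{lemma}\label{LOmega}
For all $R,t>0$
$$\cH_{CR}(\{\Omega_Rh>t\})\le\frac Ct\int_Xh\,d\mu.$$
\end{lemma}

\begin{proof}
Let $\{z_a\}$ be a maximal $R$--separated set, $B_a=B(z_a,R)$ and
$$w_a(x)=\frac1{\mu(B_a)}\int_{B_a}d_h(x,y)\,d\mu(y).$$
Then $w_a$ is Lipschitz with upper gradient $h$, and $|v-v_{B_a}|\le w_a$ for every $v$ with upper gradient $h$. Put $f_a=\psi_aw_a$, where $0\le\psi_a\le1$ is $1/R$--Lipschitz, $\psi_a=1$ on $2B_a$ and $\psi_a=0$ outside $3B_a$. For $x\in B_a$ and $r\le R$, \eqref{ET} gives
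$$|v(x)-T_rv(x)|\le w_a(x)+T_rw_a(x)\le C\M_Rf_a(x).$$
Consequently
\begin{equation}\label{Eincl}
\{\Omega_Rh>t\}\subset\bigcup_a\{\M_Rf_a>t/C\}.
\end{equation}

Fix $y\in B_a$ and write $p=d_h(\cdot,y)$ and $B^k=B(y,5\cdot2^{-k}R)$. Since $p_{B^k}\to p(y)=0$ and $4B_a\subset B^0$, (F2) yields
$$\frac1{\mu(B_a)}\int_{4B_a}p\,d\mu\le C\sum_{k=0}^\infty|p_{B^k}-p_{B^{k+1}}|\le CR\sum_{k=0}^\infty2^{-k}h_{\lambda B^k}.$$
We integrate over $y\in B_a$ and use Fubini's theorem and \eqref{EFub}. The result is
$$\int_{4B_a}w_a\,d\mu\le CR\int_{6\lambda B_a}h\,d\mu.$$
As $|\nabla f_a|\le(h+w_a/R)\chi_{4B_a}$ a.e., it follows that
$$\int_X\Big(|\nabla f_a|+\frac{f_a}R\Big)\,d\mu\le C\int_{6\lambda B_a}h\,d\mu.$$
The balls $6\lambda B_a$ have bounded overlap, so \eqref{Eincl} and Lemma \ref{Lbox} finish the proof.
\end{proof}

\section{Lebesgue points and sequences of upper gradients}

In this section we pick, for a given point $x$, a subsequence so sparse that each of its terms matters at $x$ only in one range of scales. At larger scales the term is close to the weak* limit of the sequence, and at smaller scales it is harmless because it is bounded. By $\conv$ we denote the set of finite convex combinations.

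\begin{thm}\label{TLeb}
Let $\rho_i\ge0$ be continuous functions supported in a fixed compact set, with $\int_X\rho_i\,d\mu\le M<\infty$. Then there is a Borel set $S$ of $\sigma$--finite $\cH$--measure such that the following holds for every $x\in X\setminus S$ and $\eps>0$. For each sufficiently small $r>0$ there is an infinite set $I\subset\mathbb N$ such that
\begin{equation}\label{ELeb}
|v(x)-T_rv(x)|\le\eps
\end{equation}
whenever $v$ is Lipschitz and has an upper gradient in $\conv\{\rho_i\colon i\in I\}$.
\end{thm}

\begin{proof}
Let $Y$ be a compact set containing the supports. Passing to a subsequence we may assume that $\rho_i\mu\to\nu$ weak* in $C(Y)^*$. Let $Y_1=\{\dist(\cdot,Y)\le1\}$ and fix a continuous $\zeta\ge0$ with compact support and $\zeta=1$ on $Y_1$.

For fixed $j\in\mathbb N$ the functions $k_{1/j}(y,\cdot)/m_{1/j}(y)$, $y\in Y_1$, form a compact subset of $C(Y)$. Hence $T_{1/j}\rho_i\to T_{1/j}\nu$ uniformly on $Y_1$, while all these functions vanish outside $Y_1$. So there is $n(j)$ such that
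\begin{equation}\label{Elate}
T_{1/j}\rho_i\le T_{1/j}\nu+\zeta\qquad\text{for }i\ge n(j).
\end{equation}

We first define $S$. Set
$$h_{i,j}=T_{1/j}\rho_i+T_{1/j}\nu+\zeta.$$
By Lemma \ref{LT}(a), $\int_Xh_{i,j}\,d\mu\le M'$ with $M'$ independent of $i$ and $j$. For $t>0$ let
$$Z_t=\bigcap_{m=1}^\infty\ \liminf_{i}\ \liminf_{j}\ \{\Omega_{1/m}h_{i,j}>t\}.$$
Lemma \ref{LOmega} and two applications of Lemma \ref{Linc} give $\cH_{C/m}(Z_t)\le CM'/t$ for every $m$. Thus $\cH(Z_t)<\infty$. Enclose each $Z_{1/k}$, $k\in\mathbb N$, in a Borel set of finite $\cH$--measure, and let $S$ be the union of these Borel sets.

Fix $x\notin S$ and $\eps>0$. Then $x\notin Z_t$ for all $t>0$. This means that for each $t>0$ there is $R(t)>0$ with the property
\begin{equation}\label{Egood}
\text{for infinitely many $i$ there are infinitely many $j$ with }\ \Omega_{R(t)}h_{i,j}(x)\le t.
\end{equation}

We construct integers $i_k$, $j_k$ and radii $r_k$ by induction. As soon as $i_1,\dots,i_{k-1}$ are known, we put
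$$N_k=\max\{1,\sup\rho_{i_1},\dots,\sup\rho_{i_{k-1}}\},\qquad t_k=\frac{\eps}{2^{k+1}C_0N_k}.$$
In particular $N_1=1$. Let $r_1=r$ be any radius with $r\le R(t_1)$. Suppose that $i_l$, $j_l$ for $l<k$ and $r_k\le R(t_k)$ have been chosen. Take for $i_k$ one of the indices $i$ given by \eqref{Egood} for $t=t_k$, so large that
\begin{equation}\label{Eik}
i_k>i_l\quad\text{and}\quad i_k\ge n(j_l)\qquad\text{for all }l<k.
\end{equation}
This determines $t_{k+1}$. Then take $j_k$ with
\begin{equation}\label{Ejk}
\Omega_{R(t_k)}h_{i_k,j_k}(x)\le t_k,
\end{equation}
so large that $r_{k+1}:=1/(4\lambda j_k)$ satisfies
\begin{equation}\label{Erk}
r_{k+1}\le\min\{R(t_{k+1}),r_k/2\},\qquad\frac{C_0\,r_{k+1}M}{m_{r_k}(x)}\le\frac\eps{2^{k+1}}.
\end{equation}

We show that $I=\{i_1,i_2,\dots\}$ has the required property. Let $v$ be Lipschitz with an upper gradient $\sigma\in\conv\{\rho_i\colon i\in I\}$, and fix $k$. We have
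$$T_{1/j_k}\rho_{i_l}\le
\begin{cases}
N_k\zeta&\text{if }l<k,\\
h_{i_k,j_k}&\text{if }l=k,\\
T_{1/j_k}\nu+\zeta&\text{if }l>k,
\end{cases}$$
where the last line comes from \eqref{Elate} and \eqref{Eik}. Hence $T_{1/j_k}\sigma\le N_kh_{i_k,j_k}$. By Lemma \ref{LT}(b) the function $w=T_{r_{k+1}}v$ has the upper gradient $C_0N_kh_{i_k,j_k}$. Since $r_k\le R(t_k)$, we obtain from \eqref{Ejk}
$$|w(x)-T_{r_k}w(x)|\le C_0N_kt_k=\frac\eps{2^{k+1}}.$$
Moreover, by Lemma \ref{LT}(b) and \eqref{Erk},
$$|T_{r_k}w(x)-T_{r_k}v(x)|\le\frac1{m_{r_k}(x)}\int_X|w-v|\,d\mu\le\frac\eps{2^{k+1}}.$$
Therefore $|T_{r_{k+1}}v(x)-T_{r_k}v(x)|\le2^{-k}\eps$. As $r_k\to0$ and $v$ is continuous, $T_{r_k}v(x)\to v(x)$, and summation over $k$ gives \eqref{ELeb}.
\end{proof}

\section{$AM(\Gamma(E,G))=\cp(E,G)$}

In the four lemmata of this section $G\ne X$ is a bounded open set. The first two concern the capacity only.

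\begin{lemma}\label{Lnull}
If $A,N\subset G$ and $\cH(N)=0$, then $\cp(A\cup N,G)=\cp(A,G)$.
\end{lemma}

\begin{proof}
Let $U$ be open with $A\subset U\subset G$ and let $\eps>0$. Treating the sets $\{x\in N\colon\dist(x,X\setminus G)>1/m\}$ separately, we cover $N$ by balls $B_j=B(x_j,r_j)$ such that the closed balls of radius $2r_j$ about $x_j$ lie in $G$ and $\sum_j\mu(B_j)/r_j<\eps$. Put $\varphi_j=(1-\dist(\cdot,B_j)/r_j)_+$.

If $K\subset U\cup\bigcup_jB_j$ is compact, then $K'=K\setminus\bigcup_{j\le n}B_j$ is a compact subset of $U$ for some $n$. For non--negative $f\in\Lip_0(K',G)$ we have $f+\sum_{j\le n}\varphi_j\in\Lip_0(K,G)$. Thus $\cp(K,G)\le\cp(U,G)+C\eps$, and so $\cp(A\cup N,G)\le\cp(U,G)+C\eps$. The claim follows.
\end{proof}

\begin{lemma}\label{Lfill}
Let $K\subset G$ be compact. Suppose that $u_n\colon X\to[0,1]$ are Lipschitz functions vanishing outside $G$ such that
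$$u_n\ge1-1/n\text{ on }K,\qquad\int_X|\nabla u_n|\,d\mu\le M,\qquad u_n\to u\text{ in }L^1(X).$$
Then the set $D=\{x\in G\colon\lim_{r\to0}u_{B(x,r)}=1\}$ satisfies $\cp(K\cup D,G)\le M$.
\end{lemma}

\begin{proof}
Fix $\eps,\theta\in(0,1/2)$. Since $u\in BV(X)$, there is $t\in(1-\eps,1)$ such that $A=\{u\le t\}$ has finite perimeter. Let $D_m$ be the set of all $x$ such that $\dist(x,X\setminus G)\ge1/m$ and
$$\mu(A\cap B(x,r))\le\theta\mu(B(x,r))\qquad\text{for }0<r\le1/m.$$
The sets $D_m$ increase. Their union contains $D$, because $u\le1$ and so $A$ has density zero at each point of $D$. They are also compact. Indeed, let $x_j\in D_m$, $x_j\to x$ and $r'<r''<r\le1/m$. For large $j$ we have $B(x,r')\subset B(x_j,r'')\subset B(x,r)$, whence $\mu(A\cap B(x,r'))\le\theta\mu(B(x,r))$, and we let $r'\to r$.

Fix $m$ and put $r=1/(2m)$,
$$W=\{\dist(\cdot,D_m)\le r\}\subset G,\qquad\psi=t\,\big(1-\dist(\cdot,D_m)/r\big)_+ ,$$
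with $W=\emptyset$ and $\psi=0$ if $D_m=\emptyset$. If $\{z_a\}$ is a maximal $r$--separated subset of $D_m$, the balls $B(z_a,2r)$ cover $W$. By (F4) and bounded overlap
\begin{equation}\label{EW}
\frac{\mu(W\cap A)}r\le C\theta^\beta\sum_aP(A,B(z_a,2\lambda r))\le C\theta^\beta P(A,X).
\end{equation}

The function $v_n=\max\{u_n,\psi\}$ vanishes outside $G$, and $v_n\ge t$ on $K\cup D_m$ for large $n$. It coincides with $u_n$ on the open set $(X\setminus W)\cup\{u_n>t\}$, and $\psi$ is $1/r$--Lipschitz. Hence
$$|\nabla v_n|\le|\nabla u_n|+r^{-1}\chi_{W\cap\{u_n\le t\}}.$$
Since $u_n\to u$ in measure and $u>t$ outside $A$, we have $\limsup_n\mu(W\cap\{u_n\le t\})\le\mu(W\cap A)$. For large $n$ the function $(v_n-\eps)_+/(t-\eps)$ belongs to $\Lip_0(K\cup D_m,G)$, and thus \eqref{EW} gives
$$\cp(K\cup D_m,G)\le\frac{M+C\theta^\beta P(A,X)}{1-2\eps}.$$
By (F5) the same bound holds for $\cp(K\cup D,G)$. Let first $\theta\to0$ and then $\eps\to0$.
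\end{proof}

Let us call $(\rho_i)$ a \emph{$(G,M)$--sequence} if the functions $\rho_i\ge0$ are continuous, have supports in a fixed compact set, and satisfy
$$\int_X\rho_i\,d\mu\le M,\qquad\rho_i\ge c\ \text{ on }\overline G$$
with some $c>0$ independent of $i$. The \emph{potential} of a bounded continuous function $\sigma\ge0$ is
$$u_\sigma(x)=\min\Big\{1,\inf_{y\in X\setminus G}d_\sigma(x,y)\Big\}.$$
It is Lipschitz, vanishes outside $G$ and has the upper gradient $\sigma$, so that $|\nabla u_\sigma|\le\sigma$ a.e. For each $x$ the map $\sigma\mapsto u_\sigma(x)$ is concave, being an infimum of affine maps.

The following lemma is a variant of the compactness argument in \cite[Lemma 3.3]{HMM} and \cite{HKMM}.

\begin{lemma}\label{LMazur}
Let $K\subset G$ be compact and let $(\rho_i)$ be a $(G,M)$--sequence admissible for $\Gamma(K,G)$. For each infinite $I\subset\mathbb N$ and each $\eps>0$ there is $\sigma\in\conv\{\rho_i\colon i\in I\}$ with $u_\sigma\ge1-\eps$ on $K$.
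\end{lemma}

\begin{proof}
Let $\Xi$ be the set of $1/c$--Lipschitz curves $\xi\colon[0,1]\to\overline G$ with $\xi(0)\in K$ and $\xi(1)\notin G$. It is compact in the uniform topology. A path in $\Gamma(K,G)$, stopped when it first leaves $G$, either has a reparametrization in $\Xi$ or is longer than $1/c$. In the second case every convex combination of the $\rho_i$ has integral at least $1$ over it. So it suffices to find $\sigma$ with $\int_\xi\sigma\,ds\ge1-\eps$ for all $\xi\in\Xi$.

Let $\mathcal K$ be the weak* closure in $C(\overline G)^*$ of the set of measures $\nu_\xi\colon f\mapsto\int_\xi f\,ds$, $\xi\in\Xi$. This is a compact metrizable space. If $\eta\in\mathcal K$, there are $\xi_j\in\Xi$ with $\nu_{\xi_j}\to\eta$ and $\xi_j\to\xi\in\Xi$. Lower semicontinuity of path integrals gives $\int\rho_i\,d\eta\ge\int_\xi\rho_i\,ds$ for all $i$. Hence the continuous functions
$$F_i(\eta)=\min\Big\{1,\int\rho_i\,d\eta\Big\},\qquad i\in I,$$
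converge to $1$ pointwise on $\mathcal K$. By dominated convergence they converge weakly in $C(\mathcal K)$. By Mazur's lemma some convex combination of them is at least $1-\eps$ on $\mathcal K$, and the same combination of the $\rho_i$ is the desired $\sigma$.
\end{proof}

Next we arrange that further convex combinations have no effect on the limit of the potentials. Maximizing a concave functional over convex hulls of tails is a device known from Koml\'os type lemmata, see \cite[Lemma A1.1]{DS}.

\begin{lemma}\label{Lstab}
For each $(G,M)$--sequence $(\rho_i)$ there are $\sigma_n\in\conv\{\rho_i\colon i\ge n\}$ and $u\colon X\to[0,1]$ such that
$$\lim_{n\to\infty}\ \sup\big\{\|u_\tau-u\|_{L^1(X)}\colon\tau\in\conv\{\sigma_m\colon m\ge n\}\big\}=0.$$
\end{lemma}

\begin{proof}
Let $a_n$ be the supremum of $\int_Xu_\sigma\,d\mu$ over $\sigma\in\conv\{\rho_i\colon i\ge n\}$. The numbers $a_n\le\mu(G)$ decrease to a limit $a$. Choose $\sigma_n\in\conv\{\rho_i\colon i\ge n\}$ with $\int_Xu_{\sigma_n}\,d\mu\to a$. By (F3) we may pass to a subsequence so that $u_{\sigma_n}\to u$ in $L^1(X)$. Then $\int_Xu\,d\mu=a$ and $e_n=\sup_{m\ge n}\|u_{\sigma_m}-u\|_{L^1}\to0$.

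Let $\tau=\sum_{m\ge n}c_m\sigma_m$ be a convex combination and $\bar u=\sum_{m\ge n}c_mu_{\sigma_m}$. We have $\|\bar u-u\|_{L^1}\le e_n$, and $u_\tau\ge\bar u$ by concavity. Hence
$$\|u_\tau-\bar u\|_{L^1}=\int_Xu_\tau\,d\mu-\int_X\bar u\,d\mu\le a_n-a+e_n,$$
and $\|u_\tau-u\|_{L^1}\le a_n-a+2e_n$.
\end{proof}

\begin{thm}\label{Tcap}
If $G\subset X$ is a bounded open set and $E$ is an arbitrary subset of $G$, then
$$AM(\Gamma(E,G))=\cp(E,G).$$
In particular, $E\mapsto AM(\Gamma(E,G))$ is a Choquet capacity in $G$.
\end{thm}

\begin{proof}
If $G=X$, both sides vanish, so let $G\ne X$. Suppose that $U$ is open and $E\subset U\subset G$. Write $U$ as an increasing union of compact sets $K_j$ and take $f_j\in\Lip_0(K_j,G)$ with $\int_X|\nabla f_j|\,d\mu\le\cp(U,G)+1/j$. The sequence $(|\nabla f_j|)$ is admissible for $\Gamma(E,G)$. This proves $AM(\Gamma(E,G))\le\cp(E,G)$.

For the converse let $AM(\Gamma(E,G))<M'<M$. By (F6) there is an admissible sequence of continuous functions $\rho_i$ with $\int_X\rho_i\,d\mu\le M'$. Replace $\rho_i$ by $(\rho_i+c)\zeta$, where $0\le\zeta\le1$ is continuous with compact support, $\zeta=1$ on $\overline G$, and $c>0$ is small. This gives a $(G,M)$--sequence. It is still admissible, since each path of $\Gamma(E,G)$ has a subpath in $\overline G$ belonging to $\Gamma(E,G)$. The sequence $(\sigma_n)$ of Lemma \ref{Lstab} is again an admissible $(G,M)$--sequence. Renaming it we may assume that, for some $u\colon X\to[0,1]$,
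\begin{equation}\label{Estab}
u_{\tau_n}\to u\text{ in }L^1(X)\qquad\text{whenever }\tau_n\in\conv\{\rho_i\colon i\ge n\}.
\end{equation}
Let $D=\{x\in G\colon\lim_{r\to0}u_{B(x,r)}=1\}$ and let $S$ be the set which Theorem \ref{TLeb} assigns to $(\rho_i)$. As in \cite[Theorem 2]{HMM2} we enlarge $E$ to
$$E^*=\Big\{x\in G\colon\liminf_{i\to\infty}\int_\gamma\rho_i\,ds\ge1\text{ for all }\gamma\in\Gamma(\{x\},G)\Big\}.$$

We first show that
\begin{equation}\label{EoffS}
E^*\setminus S\subset D.
\end{equation}
Let $x\in E^*\setminus S$ and $\eps>0$. For small $r>0$ let $I$ be as in Theorem \ref{TLeb}. Lemma \ref{LMazur} with $K=\{x\}$ gives, for each $n$, a function $\tau_n\in\conv\{\rho_i\colon i\in I,\ i\ge n\}$ with $u_{\tau_n}(x)\ge1-\eps$. By \eqref{ELeb}, $T_ru_{\tau_n}(x)\ge1-2\eps$, and then \eqref{Estab} implies $T_ru(x)\ge1-2\eps$. Thus $T_r(1-u)(x)\to0$ as $r\to0$, and $x\in D$ by \eqref{ET}.

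Next, if $K\subset E^*$ is compact, Lemma \ref{LMazur} gives $\tau_n\in\conv\{\rho_i\colon i\ge n\}$ with $u_{\tau_n}\ge1-1/n$ on $K$. In view of \eqref{Estab} and (F2), Lemma \ref{Lfill} applies to $u_n=u_{\tau_n}$, and so
\begin{equation}\label{EKD}
\cp(K\cup D,G)\le M.
\end{equation}

It remains to deal with $E^*\cap S$; here we argue as in \cite[Theorem 4.5]{HMM}. For each $L$ the $L$--Lipschitz curves form a closed subset of the Polish space $C([0,1],X)$, and $\xi\mapsto\int_\xi\rho_i\,ds$ is lower semicontinuous on it. Hence the Lipschitz curves $\xi$ with $\xi(0)\in G$, $\xi(1)\notin G$ and $\liminf_i\int_\xi\rho_i\,ds<1$ form a Borel set. Its image under $\xi\mapsto\xi(0)$ is $G\setminus E^*$. So $E^*$ is co--Suslin, and therefore measurable with respect to the completion of every finite Borel measure \cite[Theorem 21.10]{Kech}. Now $S$ is a countable union of Borel sets of finite $\cH$--measure. By inner regularity of finite Borel measures there are compact sets $K_1\subset K_2\subset\dots\subset E^*\cap S$ such that
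$$N=(E^*\cap S)\setminus\bigcup_jK_j$$
has $\cH$--measure zero. By \eqref{EoffS}, $E\subset N\cup\bigcup_j(K_j\cup D)$. Lemma \ref{Lnull}, (F5) and \eqref{EKD} yield
$$\cp(E,G)\le\lim_{j\to\infty}\cp(K_j\cup D,G)\le M.$$
Since $M>AM(\Gamma(E,G))$ was arbitrary, the theorem follows.
\end{proof}

\section{$\cH(E)\le C\,AM(\Gamma(E))$}

We pass from capacity to Hausdorff measure by shrinking $G$, as in \cite[Section 4]{HMM}.

\begin{lemma}\label{Lcontent}
If $G$ is a bounded open set, $E\subset G$ and $R>0$, then
$$\cH_{CR}(E)\le C\Big(\cp(E,G)+\frac{\mu(G)}R\Big).$$
Consequently, if $E$ is bounded and $\mu(E)=0$, then
\begin{equation}\label{Esup}
\cH(E)\le C\sup_G\cp(E,G),
\end{equation}
where the supremum is over all bounded open sets $G\supset E$.
\end{lemma}

\begin{proof}
If $K\subset G$ is compact, $f\in\Lip_0(K,G)$ and $0\le f\le1$, then $K\subset\{\M_Rf>1/2\}$. So Lemma \ref{Lbox} gives the first inequality for compact sets. Lemma \ref{Linc} extends it to open sets, and the definition of $\cp$ to all sets. For \eqref{Esup} let $\mu(G)\to0$ and then $R\to0$.
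\end{proof}

\begin{thm}\label{Tmain}
For every set $E\subset X$
$$C_1\,\cH(E)\le AM(\Gamma(E))\le C_\mu\,\cH(E),$$
where $C_1>0$ depends only on $C_\mu$, $C_P$ and $\lambda_P$.
\end{thm}

\begin{proof}
The upper bound is contained in (F7). For the lower bound we may assume that $AM(\Gamma(E))<\infty$, and then $\mu(E)=0$. Fix $x_0\in X$ and put $E_j=E\cap B(x_0,j)$. For each bounded open $G\supset E_j$, Theorem \ref{Tcap} gives
$$\cp(E_j,G)=AM(\Gamma(E_j,G))\le AM(\Gamma(E)).$$
By \eqref{Esup}, $\cH(E_j)\le C\,AM(\Gamma(E))$. Since balls are $\cH$--measurable, $\cH(E_j)\to\cH(E)$.
\end{proof}

The value of $AM(\Gamma(E))$ can also be given exactly. By (F7) it is infinite unless $\mu(E)=0$.

\begin{thm}\label{Treg}
If $E\subset X$ is bounded and $\mu(E)=0$, then
$$AM(\Gamma(E))=\sup\{\cp(E,G)\colon G\supset E\text{ bounded and open}\}.$$
Moreover, every set $E\subset X$ is contained in a Borel set $H$ with $AM(\Gamma(H))=AM(\Gamma(E))$.
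\end{thm}

\begin{proof}
Let $E$ be bounded with $\mu(E)=0$ and denote the supremum by $m$. By Theorem \ref{Tcap}, $m\le AM(\Gamma(E))$. We may assume that $m<\infty$, so that $\cH(E)<\infty$ by \eqref{Esup}. Choose bounded open sets $G_1\supset G_2\supset\dots\supset E$ with $\mu(G_j)\to0$, and open sets $U_j$ with $E\subset U_j\subset G_j$ and $\cp(U_j,G_j)<m+1/j$. Let $H$ be a Borel set with $E\subset H\subset\bigcap_jU_j$ and $\cH(H)<\infty$.

For compact $K\subset H$ take $f_j\in\Lip_0(K,G_j)$ with $\int_X|\nabla f_j|\,d\mu<m+1/j$. A path meeting $K$ either meets $X\setminus G_j$ for all large $j$ or lies in the $\mu$--null set $N=\bigcap_jG_j$. Hence $(|\nabla f_j|+j\chi_N)$ is admissible for $\Gamma(K)$, and $AM(\Gamma(K))\le m$. By (F7)
$$AM(\Gamma(H))\le m+C_\mu\,\cH(H\setminus K),$$
and the last term is arbitrarily small for a suitable $K$. Therefore
$$AM(\Gamma(E))\le AM(\Gamma(H))\le m\le AM(\Gamma(E)).$$

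Now let $E$ be arbitrary. If $AM(\Gamma(E))=\infty$, take $H=X$. Otherwise $\mu(E)=0$. Divide $X$ into countably many disjoint bounded Borel sets $X_j$ and let $H_j$ be the Borel set just constructed for $E\cap X_j$. Since Borel sets are measurable for a metric outer measure, $H=\bigcup_jH_j$ satisfies
$$AM(\Gamma(H))\le\sum_jAM(\Gamma(E\cap X_j))=AM(\Gamma(E)).\qedhere$$
\end{proof}

A path family of zero $AM$--modulus can have infinite $M_1$--modulus. This never happens for the families $\Gamma(E)$.

\begin{cor}
For every $E\subset X$ the conditions $AM(\Gamma(E))=0$, $M_1(\Gamma(E))=0$ and $\cH(E)=0$ are equivalent.
\end{cor}

\begin{proof}
By Theorem \ref{Tmain} and $AM\le M_1$ we need only show that $\cH(E)=0$ implies $M_1(\Gamma(E))=0$. For each $j$ cover $E$ by balls $B_{j,i}$ of radii $r_{j,i}\le1/j$ with $\sum_i\mu(B_{j,i})/r_{j,i}<2^{-j}\eps$. The function $\rho=\sum_{j,i}r_{j,i}^{-1}\chi_{2B_{j,i}}$ has integral at most $C_\mu\eps$. For large $j$ a given path $\gamma\in\Gamma(E)$ meets both $B_{j,i}$ and $X\setminus2B_{j,i}$ for some $i$, and so $\int_\gamma\rho\,ds\ge1$.
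\end{proof}

In $\rn$ the measure $\cH$ is comparable to the Hausdorff measure $\mathcal H^{n-1}$, and Theorem \ref{Tmain} takes the following form.

\begin{cor}
There are positive constants $C_1$ and $C_2$, depending only on $n$, such that
$$C_1\,\mathcal H^{n-1}(E)\le AM(\Gamma(E))\le C_2\,\mathcal H^{n-1}(E)\qquad\text{for all }E\subset\rn.$$
\end{cor}

\end{document}
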